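\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Inaccessible Hyperbolic Components of the Tricorn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study which hyperbolic components of the Tricorn, the connectedness locus of the maps $\bar z^2+c$, can be reached by a path from its complement. Inou and Kawahira found infinitely many components of odd period which can. We prove that there are infinitely many which cannot, and that they accumulate at every Misiurewicz parameter.

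\vspace{0.3cm}
\noindent\textit{Keywords: antiholomorphic dynamics, Tricorn, parabolic arcs, holomorphic index, accessibility.}
\end{abstract}

\section{Introduction}

For $c\in\C$ consider the antiholomorphic map $f_c(z)=\bar z^2+c$. Its second iterate $(z^2+\bar c)^2+c$ is a polynomial, so the plane splits into the basin of infinity and the \emph{filled Julia set} $K(f_c)$, whose boundary is the \emph{Julia set}. The set $K(f_c)$ is connected exactly when it contains the critical point $0$. The parameters with this property form the \emph{Tricorn} $\T$ (see \cite{CHRS,Mi1}), which is compact and connected \cite{Na}. Those for which $f_c$ has an attracting cycle in $\C$ form an open subset of $\T$. Its components are the \emph{hyperbolic components}, and the period of the cycle is constant on each of them. A parameter is \emph{Misiurewicz} if $0$ is strictly preperiodic, in which case it lands on a repelling cycle.

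This paper concerns the way these components are seen from outside. A point of $\T$ is \emph{accessible} if some path $\gamma:[0,1)\to\C\setminus\T$ converges to it. A hyperbolic component is \emph{accessible} if some point of its boundary is, and \emph{inaccessible} otherwise. In the Mandelbrot set every hyperbolic component is accessible, because an external ray lands at its root \cite{DH1}.

In the Tricorn, the boundary of a component of odd period consists of three arcs of parabolic parameters and three cusps \cite{MNS}. Hubbard and Schleicher \cite{HS} showed that decorations accumulate on whole subarcs, which produces inaccessible boundary points. Inou and Mukherjee \cite{IM1} proved that the parameter rays which accumulate on a component of odd period greater than one do not land. This suggests that all components of large odd period are inaccessible, but Inou and Kawahira \cite{IK} disproved that expectation by constructing infinitely many accessible ones. Related questions for real slices of rational maps were studied by Lodge and Mukherjee \cite{LM}. For the Tricorn itself there remains the basic question of whether \emph{any} component is inaccessible. To our knowledge no example was known.

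Call a repelling cycle of $f_c$ \emph{spiral} if there are a point $\alpha$ of the cycle, an even integer $p$ and an external ray landing at $\alpha$ and fixed by $f_c^p$, such that $(f_c^p)'(\alpha)$ is not a positive real number. Our main result is the following.

\begin{thmA}
Let $c_*$ be a Misiurewicz parameter whose critical orbit lands on a spiral cycle. Then there is a sequence of inaccessible hyperbolic components, with odd periods tending to infinity, which shrinks to $c_*$.
\end{thmA}

We start from the argument with which Canela, Fagella and Garijo \cite[Theorem~B]{CFG}, building on \cite{HS}, describe a neighborhood of the tip of a tongue of Blaschke products. When fixed points collide, the sum of their holomorphic indices stays bounded, and this sum decides whether a symmetric pair among them is attracting. We apply this uniformly along a sequence of rescaled families. It places the cusps and the ends of the arcs in the interior of $\T$. It also locates the only places where the nearby limbs of $\T$ can be attached, and the Yoccoz inequality then turns those limbs into barriers.

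The middle part of each arc needs a different idea. As in \cite{HS,IM1}, a path landing there forces the critical orbit to follow an analytic curve. We show that a spiral cycle would make this curve turn in opposite directions at consecutive scales, which analyticity forbids.

Spiral cycles are abundant, and we deduce the following.

\begin{thmB}
The conclusion of Theorem~A holds for every Misiurewicz parameter. In particular, the Tricorn has infinitely many inaccessible hyperbolic components.
\end{thmB}

Section~\ref{prelim} collects the background and constructs the components. Section~\ref{index} contains the index computation. We prove Theorem~A in Section~\ref{proofA} and Theorem~B in Section~\ref{proofB}.

\section{Preliminaries on the antiholomorphic family}\label{prelim}

Let $G_c$ be the Green function of $f_c$ and let $\Omega_c=\{G_c>G_c(0)\}$. The B\"ottcher map $\varphi_c$ sends $\Omega_c$ conformally onto $\{|z|>e^{G_c(0)}\}$, satisfies $\varphi_c\circ f_c=\overline{\varphi_c}^{\,2}$ and is continuous in $(c,z)$. Its argument is the \emph{external angle}. If $c\notin\T$, then $f_c^j(0)\in\Omega_c$ for all $j\geq1$ and every cycle in $\C$ is repelling. If $f_c$ has a parabolic cycle, then all its other cycles in $\C$ are repelling.

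We use three standard facts, applied to the polynomial $f_c^2$. See \cite[\S18]{Mi2} for (a), \cite[Lemma~B.1]{GM} for (b) and \cite{Hu} for (c).

\begin{lemma}\label{rays}
Let $c\in\T$ and $F=f_c^{2k}$.
\begin{enumerate}[(a)]
\item Every periodic ray lands at a repelling or parabolic periodic point. Every such point is the landing point of a finite non-empty set of periodic rays, all of the same period under $f_c^2$. If $F$ fixes a point with multiplier $1$, then it fixes the rays landing there.
\item Suppose that a periodic ray lands at a repelling point. For all nearby parameters, in $\T$ or not, the ray with the same angle lands at the continuation of that point, and its closure moves continuously.
\item (Yoccoz inequality.) Let $\beta$ be a repelling fixed point of $F$ with multiplier $\rho$. Let $\varrho$ be the rotation number of $F$ on the rays landing at $\beta$, and $q$ its denominator. Then some logarithm of $\rho$ lies in the closed disk of radius $(k\log4)/q$ in the right half-plane which is tangent to the imaginary axis at $2\pi i\varrho$.
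\end{enumerate}
\end{lemma}

\subsection{Rescaling the family near a Misiurewicz parameter}

The construction below is the antiholomorphic form of the usual one for small copies of the Mandelbrot set (see \cite{DH2,McM}, and c.f.\ \cite{IK}).

Let $c_*$ be a Misiurewicz parameter. Fix even integers $\ell,p>0$ such that $\alpha=f_{c_*}^\ell(0)$ is fixed by $f_{c_*}^p$. If the cycle is spiral we take $p$ as in the definition, which then applies to every point of the cycle. For $c$ near $c_*$ let $\alpha(c)$ be the continuation of $\alpha$ and $\mu(c)$ its multiplier under $f_c^p$. Let $\Psi_c$ be the entire function with
$$\Psi_c(0)=\alpha(c),\qquad \Psi_c'(0)=1,\qquad f_c^p(\Psi_c(w))=\Psi_c(\mu(c)w).$$
For small $z$, using the local inverse of $\Psi_c$, we have
\begin{equation}\label{chart}
\Psi_c^{-1}(f_c^\ell(z))=\xi(c)+A(c)z^2+O(z^4),\qquad \xi(c_*)=0,\quad A(c_*)\neq0.
\end{equation}
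Put $\delta_n=|\mu(c_*)|^{-n}$.

\begin{lemma}\label{transv}
The map $\xi$ is a local diffeomorphism at $c_*$. If $b$ is a smooth function near $c_*$ with $b(c_*)\ne0$, then for large $n$ the equation $\mu(c)^n\xi(c)=b(c)$ has a solution $c_n\neq c_*$ with $c_n-c_*=O(\delta_n)$.
\end{lemma}

\begin{proof}
The three critical points of $f_{c_*}^2$ are simple and land on repelling cycles without meeting another critical point. For each of them consider the difference between the iterate which lands and the continuation of its landing point. By van Strien's transversality theorem \cite{vS}, these three functions define an immersion on the space of monic centered quartic polynomials near $f_{c_*}^2$. On our family they are $f_c^\ell(0)-\alpha(c)$ and, twice, $f_c^{\ell+1}(0)-f_c(\alpha(c))$. Their derivatives vanish on the kernel of $D\xi(c_*)$. Since $c\mapsto f_c^2$ is an immersion, this kernel is trivial.

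The function $\mu^{-n}b$ is exponentially small in $C^1$ near $c_*$. So $\xi=\mu^{-n}b$ has a solution $c_n$ exponentially close to $c_*$. Then $\mu(c_n)^n/\mu(c_*)^n\to1$, which gives the estimate.
\end{proof}

\begin{propo}\label{rescale}
There are odd integers $k_n\to\infty$, complex numbers $s_n$ with $|s_n|\asymp\delta_n$, and real affine changes of parameter $\lambda\mapsto c$, with $c-c_*=O(\delta_n)$ for $|\lambda|\le2$, such that the maps
$$P_{n,\lambda}(Z)=s_n^{-1}f_c^{k_n}(s_nZ)$$
have the following properties.
\begin{enumerate}[(a)]
\item $P_{n,0}(0)=0$, and $P_{n,\lambda}(Z)\to\bar Z^2+\lambda$ on compact sets, together with all derivatives in $(Z,\lambda)$.
\item There is $\eta>0$ such that $|P_{n,\lambda}(Z)/\bar Z^2-1|\le1/2$ whenever $n$ is large, $|\lambda|\le2$ and $10\le|Z|\le\eta\delta_n^{-1/2}$.
\end{enumerate}
\end{propo}

\begin{proof}
Preimages of $0$ under odd iterates are dense in the Julia set. Choose an odd $m$ and a small $b\neq0$ with $f_{c_*}^m(\Psi_{c_*}(b))=0$. Since $0$ is not periodic, this solution is simple and has a continuation $b(c)$. Take $c_n$ from Lemma~\ref{transv} and put
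$$k_n=\ell+np+m,\qquad \chi_n=\mu^n\xi-b,\qquad E_c(W)=\overline{f_c^m(\Psi_c(b(c)+W))}.$$
The function $E_c$ is holomorphic, $E_c(0)=0$ and $E_c'(0)\neq0$. By (\ref{chart}),
$$f_c^{k_n}(z)=\overline{E_c(W)},\qquad W=\chi_n(c)+\mu(c)^n\bigl(A(c)z^2+O(z^4)\bigr).$$
With $e_n=E_{c_n}'(0)$, define $s_n\neq0$ and $\lambda$ by
$$s_n=\overline{e_n\,\mu(c_n)^nA(c_n)\,s_n^2},\qquad \lambda=s_n^{-1}\,\overline{e_n\,D\chi_n(c_n)(c-c_n)}.$$
We have $D\chi_n(c_n)=\mu(c_n)^n(D\xi(c_*)+o(1))$, so $|c-c_n|\asymp\delta_n^2|\lambda|$. For bounded $\lambda$ it follows that
$$\mu(c)^n/\mu(c_n)^n=1+O(n\delta_n^2),\qquad s_n^{-1}\overline{e_n\chi_n(c)}=\lambda+O(n\delta_n^2),$$
and the derivatives of these error terms in $\lambda$ also tend to zero. Hence, for $z=s_nZ$ with $|Z|\le\delta_n^{-1/2}$,
$$s_n^{-1}\overline{e_nW}=\bar Z^2(1+o(1))+\lambda+o(1),\qquad W=O\bigl(\delta_n(1+|Z|^2)\bigr).$$
Both statements follow from $E_c(W)=e_nW(1+O(|W|)+o(1))$.
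\end{proof}

From now on $n$ is large and we regard $\T$ as a subset of the $\lambda$-plane. We write $P$ for $P_{n,\lambda}$ and $F$ for $P^2$. The case $n=\infty$ refers to the \emph{model} $P=f_\lambda$. Let $D=\{|Z|<10\}$ and let $K(P)$ be the set of points whose orbit stays in $D$. For $|\lambda|\le2$, the map $P$ restricts to an antiholomorphic quadratic-like map with filled Julia set $K(P)$. If $0\in K(P)$, then $P$ is conjugate near $K(P)$ to some $f_{\lambda'}$ with $\lambda'\in\T$, by the straightening theorem (see \cite{DH2,IM2}).

Let $H_n$ be the hyperbolic component containing $\lambda=0$. Its period is $k_n$, because $P_{n,0}$ has local degree two at its fixed point $0$.

\subsection{Parabolic arcs and Fatou coordinates}

The model has a fixed point at $Z$ when $\lambda=Z-\bar Z^2$. It is attracting for $|Z|<1/2$ and parabolic for $|Z|=1/2$. The parabolic parameters form the deltoid $\Delta$, the Jordan curve
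$$\lambda(t)=\tfrac12e^{it}-\tfrac14e^{-2it},$$
with cusps at $t=\pm\pi/3$ and $t=\pi$. Multiplying $s_n$ by a cube root of unity rotates $Z$ and $\lambda$ and preserves the model. This permutes the three arcs of $\Delta$.

By Proposition~\ref{rescale}(a), an attracting fixed point of $P$ in $D$, with $|\lambda|\le 2$, satisfies $|Z|\le1/2+o(1)$ and $\lambda=Z-\bar Z^2+o(1)$. Continuing the fixed point $0$ along paths in $H_n$, we see that $H_n\subset\{|\lambda|<1\}$. So the components $H_n$ shrink to $c_*$. At a point of $\partial H_n$ the fixed point becomes indifferent, so $\partial H_n$ lies within distance $o(1)$ of $\Delta$.

The equation $P_{n,\lambda}(Z)=Z$ defines $\lambda$ as a function of $Z$, which converges smoothly to $Z-\bar Z^2$. The latter map has a fold along $\{e^{it}/2:|t|\le\pi/4\}$, and folds are stable. We obtain coordinates $(t,r)$ near the arc $\{\lambda(t):|t|\le\pi/4\}$, converging smoothly as $n\to\infty$, with the following properties near $Z=e^{it}/2$.
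\begin{itemize}
\item If $r<0$, then $P$ has an attracting fixed point.
\item If $r=0$, then $P$ has a parabolic fixed point, which is a double fixed point of $F$.
\item If $r>0$, then $P$ has no fixed point, and it exchanges two simple fixed points of $F$. We choose one of them continuously, call it $\beta$, and denote its multiplier by $\rho$.
\end{itemize}
The parameters with $r\le0$ belong to $\T$.

Let $r=0$. The parabolic basin contains $0$. Let $\Phi$ be the attracting Fatou coordinate of $F$, and let $\psi$ be the inverse of the repelling one, extended to $\C$ by $\psi(w+1)=F(\psi(w))$. We normalize both so that $P$ corresponds to $w\mapsto\bar w+1/2$. This determines them up to real translations \cite{HS}, and we choose them continuously in $t$ and in $n\le\infty$. The \emph{critical height} and the \emph{critical line} are
$$h=\im\Phi(0),\qquad \Gamma(\tau)=\psi(\tau+ih),\quad\tau\in\R.$$

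In the model, $h$ is a homeomorphism from the arc $|t|<\pi/3$ onto $\R$, and the maps on this arc are conjugate by homeomorphisms depending continuously on $t$ \cite[\S3]{MNS}. At $t=0$ we have $\lambda=1/4$ and $h=0$. There $\Gamma(\R)=(1/2,\infty)$ lies in the basin of infinity.

Let $\K$ be the set of $w$ such that $\psi(w-j)\in K(P)$ for all large integers $j$.

\begin{lemma}\label{shape}
For $r=0$, the set $\K$ is the union of two disjoint closed connected sets $\K^+$ and $\K^-$, exchanged by $w\mapsto\bar w+1/2$. Each is bounded by a simple curve invariant under $w\mapsto w+1$, and $\K^+$ contains an upper half-plane. A horizontal line in $\K$ lies in $\K^+$ if its height is positive and in $\K^-$ if its height is negative.
\end{lemma}

\begin{proof}
The immediate parabolic basin contains the critical point, so it is completely invariant under the quadratic-like map. After straightening, the Julia set is locally connected \cite{DH1}. Hence $K(P)$ is a closed Jordan disk. Its two boundary branches at the parabolic point are invariant under $F$ and lie in the repelling petal. They give the two curves. Finally, if a line of height $h>0$ were in $\K^-$, then the line of height $-h$ would be in $\K^+$. The connected set $\K^+$ would then cross the first line.
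\end{proof}

For $r>0$, orbits pass between the two fixed points of $F$, and the antiholomorphic symmetry forces this passage to preserve heights. We use this in the following form (see \cite[\S4]{HS} and \cite[\S2]{IM1}, based on the theory in \cite{Sh}).

\begin{lemma}\label{gate}
Fix $n$ and a large $Q>0$. There is $r_0>0$ such that the following holds on $U=\{|t|\le\pi/4,\ 0\le r\le r_0\}$. The function $h$ and the maps $\psi$ extend continuously from $r=0$ to $U$. Each $\psi_\lambda$ is holomorphic on $\{\re w>-Q,\ |\im w|<Q\}$ and satisfies $\psi_\lambda(w+1)=F(\psi_\lambda(w))$. There is a continuous real function $\sigma$ on $U\cap\{r>0\}$, tending to $+\infty$ uniformly as $r\to0$, such that
\begin{equation}\label{transit}
F^N(0)=\psi_\lambda\bigl(N-\sigma(\lambda)+ih(\lambda)\bigr)\qquad\text{for all integers }N>\sigma(\lambda)-Q.
\end{equation}
Until it reaches the first of these points, the orbit of $0$ under $P$ stays in $D$.
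\end{lemma}

\section{Bifurcations around the cusps}\label{index}

The \emph{index} of a fixed point of $F$ is the residue of $1/(Z-F(Z))$ at that point. It equals $1/(1-\rho)$ if the multiplier is $\rho\ne1$. For $\lambda$ near $\lambda(t)$, let $\Ss$ be the sum of the indices of the fixed points of $F$ near $e^{it}/2$. It is given by a contour integral. So it is smooth in $\lambda$, and it converges with its derivatives as $n\to\infty$.

In the coordinate $Z=e^{it}/2+e^{-it/2}\omega$, the model $f_{\lambda(t)}$ becomes $\omega\mapsto\bar\omega+e^{3it/2}\bar\omega^2$. Its second iterate is $\omega+2\cos(3t/2)\,\omega^2+2\omega^3+O(\omega^4)$. Thus the fixed point is triple at the cusps, and elsewhere its index is
\begin{equation}\label{iota}
\iota(t)=\frac1{2\cos^2(3t/2)}.
\end{equation}
On the arc $|t|<\pi/3$ we have $\iota(t)>1$ exactly when $|t|>\pi/6$.

A fixed point of $P$ has a real non-negative multiplier under $F$, so its index is negative if it is repelling. Two simple fixed points of $F$ exchanged by $P$ have multipliers $\rho$ and $\bar\rho$, and their indices add up to
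\begin{equation}\label{pair}
\frac1{1-\rho}+\frac1{1-\bar\rho}=1+\frac{1-|\rho|^2}{|1-\rho|^2}.
\end{equation}
The next result is the argument of \cite[Theorem~B]{CFG}, made uniform in $n$.

\begin{propo}\label{cusps}
Suppose that $\lambda(t)$ is a cusp or that $\iota(t)>1$. Then some neighborhood of $\lambda(t)$ is contained in $\T$ for all large $n$.
\end{propo}

\begin{proof}
Otherwise there are parameters tending to $\lambda(t)$, with $n\to\infty$, for which all cycles are repelling. The map $P$ acts as an involution on the fixed points of $F$ near $e^{it}/2$. Those which it fixes have negative index, and a pair which it exchanges contributes less than $1$, by (\ref{pair}).

Away from the cusps there are two fixed points, so $\Ss<1$. This contradicts $\Ss\to\iota(t)>1$. At a cusp there are three, so $P$ fixes one of them. Its multiplier tends to $1$ from above, and its index tends to $-\infty$. The other two contribute less than $1$, whereas $\Ss$ is bounded. This is again a contradiction.
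\end{proof}

The same formula describes the remaining part of the arc.

\begin{lemma}\label{threshold}
Let $0<t'<\pi/6$. If $n$ is large and $r_0$ is small, the following hold on $U\cap\{r>0\}$.
\begin{enumerate}[(a)]
\item The point $\beta$ is repelling if $\Ss<1$, indifferent if $\Ss=1$ and attracting if $\Ss>1$.
\item We have $\Ss<1$ for $|t|\le t'$ and $\Ss>1$ for $|t|=\pi/4$.
\item Every point with $\Ss=1$ is joined to one of the sides $t=\pm\pi/4$ by a segment in $\T$ on which $r$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is (\ref{pair}), and (b) follows from (\ref{iota}). By (\ref{iota}) and $C^1$ convergence, $\partial\Ss/\partial t$ has the sign of $t$ for $t'\le|t|\le\pi/4$. So $\Ss\ge1$ on the segment along which $|t|$ increases. By (a), this segment lies in $\T$.
\end{proof}

\section{Paths landing on the parabolic arcs: proof of Theorem~A}\label{proofA}

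Suppose that infinitely many of the $H_n$ are accessible. After passing to a subsequence, there are accessible points $\lambda_n\in\partial H_n$ converging to some $\lambda(t_\infty)\in\Delta$. By symmetry we may assume $|t_\infty|\le\pi/3$. Accessible points are not interior to $\T$, so Proposition~\ref{cusps} gives $|t_\infty|\le\pi/6$. Hence $\lambda_n$ has coordinates $(t_n,0)$ with $t_n\to t_\infty$. Let $\gamma_n$ be a path in the complement of $\T$ converging to $\lambda_n$. Its tail lies in $\{r>0\}$.

Let $\Gamma_n$ be the critical line at $\lambda_n$, and let $\Gamma$ be that of the model at $\lambda(t_\infty)$. Then $\Gamma_n\to\Gamma$ locally uniformly. We prove two incompatible statements about $\Gamma$.

\begin{propo}\label{first}
If the critical orbit of $f_{c_*}$ lands on a spiral cycle, then $\Gamma(\R)\subset K(f_{\lambda(t_\infty)})$.
\end{propo}

\begin{propo}\label{second}
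The curve $\Gamma(\R)$ is not contained in $K(f_{\lambda(t_\infty)})$.
\end{propo}

Together they show that only finitely many $H_n$ are accessible under the hypothesis of Theorem~A, which proves that theorem.

\subsection{Critical lines which escape: proof of Proposition~\ref{first}}

For $c$ near $c_*$ let $R_c$ be the ray landing at $\alpha(c)$ given by the spiral condition and Lemma~\ref{rays}(b). In the coordinate $\log w$, where $z=\Psi_c(w)$, its tail lifts to a curve which extends to a curve $\Sigma_c$ invariant under translation by a logarithm $L(c)$ of $\mu(c)$. We choose $\Sigma_c$ continuously in $c$, and put
$$\kappa(c)=\im L(c)/\re L(c),\qquad\kappa=\kappa(c_*).$$
Since $\mu(c_*)$ is not positive, $\kappa\neq0$. The next lemma says that escaping points must follow the spiral, even when the parameter moves.

\begin{lemma}\label{winding}
There are $\epsilon,C>0$ and a disk $V$ around $c_*$ with the following property. Let $(c(u),w(u))$ be a path with $c\in V$, $0<|w|<\epsilon$ and $\Psi_c(w)\in\Omega_c$. Then a continuous branch of $\arg w-\kappa(c)\log|w|$ oscillates by at most $C$ along the path.
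\end{lemma}

\begin{proof}
Fix a second periodic ray, with a different landing point. Choose a disk around $w=0$ on which $\Psi_c$ is univalent and whose image avoids that ray, for all $c$ near $c_*$. Take a potential $G_0>0$ and a radius $\epsilon$ so small that the pieces of $R_c$ used below lie in this image. Take $V$ so small that $G_c(0)<G_0$ on it.

The curve $\Sigma_c$ stays within a uniformly bounded distance of the line of slope $\kappa(c)$ through the origin. So, if the oscillation exceeds a suitable constant, $\log w(u)$ meets $\Sigma_{c(u)}+2\pi ij$ at one time and $\Sigma_{c(u)}+2\pi i(j+1)$ at another, for some integer $j$. Close up the part of the path between these times as follows. Move along $R_c$ to potential $G_0$, change $c$ while staying on $R_c$ at this potential, and move along $R_c$ again. We get a loop in
$$\mathcal X=\{(c,z):c\in V,\ z\in\Omega_c\}$$
along which $z-\alpha(c)$ has winding number $\pm1$.

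The loop avoids the second ray, so its external angle has winding number zero. In B\"ottcher coordinates it follows that the loop is contractible in $\mathcal X$. This is impossible, since $z-\alpha(c)$ does not vanish on $\mathcal X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{first}]
Suppose not, and let $I$ be a component of the open set of $\tau$ for which $\Gamma(\tau)$ escapes. On $I$ choose a real analytic branch
$$\zeta(\tau)=x(\tau)+iy(\tau)=\log\varphi_{\lambda(t_\infty)}(\Gamma(\tau)).$$
We have $x>0$. Moreover $x\to0$ at the left end of $I$, where $\Gamma$ tends to a point of the filled Julia set. So $x$ takes all small positive values.

Put $M_n=\log(1/\delta_n)$ and write $M_n=2^{j_n}\nu_n$, with $j_n$ even and $1\le\nu_n<4$. We may assume that $\nu_n\to\nu$. We claim that, for every integer $d$ and every compact interval $I'\subset I$ on which $\nu/2<2^dx<\nu$,
\begin{equation}\label{slope}
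(-1)^dy-\kappa x\quad\text{is constant on }I'.
\end{equation}

Let $j=j_n+d$. Write $\zeta_j=\zeta$ if $j$ is even and $\zeta_j=\bar\zeta$ if $j$ is odd. Fix a large $J$. In the model, $\log f_{\lambda(t_\infty)}^J(\Gamma)=2^J\zeta_J+O(1)$ on $I'$, with a constant independent of $J$. The same holds for $P^J(\Gamma_n)$ at $\lambda_n$ when $n$ is large. By Proposition~\ref{rescale}(b), each further iterate doubles and conjugates the logarithm with an error of at most $1$. That proposition applies up to time $j$, because $2^{j-1}x/M_n$ stays below a constant smaller than $1/2$. The accumulated error is $O(2^{j-J})$. As $J$ is arbitrary, for suitable branches we get
\begin{equation}\label{logs}
\log P^j(\Gamma_n(\tau))=2^j\bigl(\zeta_j(\tau)+o(1)\bigr)\qquad\text{uniformly on }I'.
\end{equation}
Therefore, for some $\varepsilon>0$ and all large $n$, the points $z=s_nP^j(\Gamma_n(\tau))$ with $\tau\in I'$ satisfy $\delta_n^{1/2-\varepsilon}<|z|<\delta_n^{\varepsilon}$. In this range (\ref{chart}) and $\xi(c)=O(\delta_n)$ give
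\begin{equation}\label{square}
w:=\Psi_c^{-1}(f_c^\ell(z))=A(c_*)z^2(1+o(1)).
\end{equation}

Now fix a large $n$ and two points $\tau'<\tau''$ of $I'$, and apply Lemma~\ref{gate} with $-Q<\tau'$. Along $\gamma_n$ the function $\sigma$ is continuous and tends to infinity. For every large $N$ there is thus a piece of $\gamma_n$ on which $N-\sigma$ goes from $\tau''$ to $\tau'$ inside $[\tau',\tau'']$. These pieces tend to $\lambda_n$ as $N\to\infty$. By (\ref{transit}), on such a piece the point $z=s_nP^j(F^N(0))$ follows the curve $s_nP^j(\Gamma_n)$ as closely as we wish.

The point $f_c^\ell(z)$ belongs to the critical orbit and $c\notin\T$, so it lies in $\Omega_c$. Hence Lemma~\ref{winding} applies to $w$. We may replace $\kappa(c)$ by $\kappa$ there, because $(\kappa(c)-\kappa)\log|w|=O(\delta_nM_n)$. Using (\ref{logs}) and (\ref{square}) we obtain
$$2^{j+1}\Bigl(\bigl[(-1)^dy-\kappa x\bigr]_{\tau'}^{\tau''}+o(1)\Bigr)=O(1).$$
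Letting $n\to\infty$ proves (\ref{slope}).

For every large $d$ there is a non-degenerate interval $I'$ as in the claim. Take two consecutive values of $d$. By analyticity, both $y-\kappa x$ and $y+\kappa x$ are constant on all of $I$. Since $\kappa\ne0$, the function $x$ is constant, a contradiction.
\end{proof}

\subsection{Critical lines which do not escape: proof of Proposition~\ref{second}}

Suppose that $\Gamma(\R)\subset K(f_{\lambda(t_\infty)})$. Then $t_\infty\neq0$, and so $h(t_\infty)\neq0$. We treat the case $t_\infty>0$ and $h(t_\infty)>0$, in which $h(-\pi/4)<0$. The other cases follow by reversing $t$ or by exchanging up and down. We will find a continuum in $\T$ which crosses $\gamma_n$.

\medskip
\noindent\emph{Step 1. A preimage of $0$ below the critical line.} We work first in the model. By Lemma~\ref{shape}, at $t_\infty$ the line of height $h(t_\infty)$ lies in $\K^+$.

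This line is not the boundary of $\K^+$. Otherwise the Julia set, a Jordan curve without critical points, would contain an analytic arc. That arc would contain an iterated preimage of the parabolic point in its interior, so the Julia set would be smooth at the parabolic point. But both of its branches there are tangent to the repelling direction.

Hence $\partial\K^+$ has points below the line. Iterated preimages of $0$ accumulate on the whole Julia set. So there is $w\in\K^+$, with $\im w<h(t_\infty)$, such that $\psi(w)$ is an iterated preimage of $0$. Translate $w$ far to the left by an integer, and transport it with the conjugacies along the arc. We obtain a continuous family $w(t)\in\K^+$, $0\le t\le t_\infty$, of such points. At $t=0$ the real axis is disjoint from $\K$, so $\im w(0)>0=h(0)$. Choose $t'\in(0,t_\infty)$ close to $t_\infty$. Then
\begin{equation}\label{signs}
\im w>h\ \text{ at }t=0,\qquad\im w<h\ \text{ at }t=t'.
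\end{equation}

Since $0$ is not periodic, $w(t)$ is a simple solution of an equation $P^j(\psi(w))=0$. It therefore persists for large $n$. Fix $n$ so large that Lemma~\ref{threshold} and (\ref{signs}) hold, that $t'<t_n<\pi/4$, and that $h<0$ at $t=-\pi/4$. We also require that at $t=0$ the real axis is still disjoint from $\K$ and $\im w>0$, so that $w(0)\in\K^+$.

Apply Lemma~\ref{gate} with $Q$ large enough to include the points $w(t)$ and the ray segments of Step~2. We shrink $r_0$ when necessary. The solution $w$ extends continuously to the part of $U$ where $0\le t\le t'$, and (\ref{signs}) still holds there.

\medskip
\noindent\emph{Step 2. Upper and lower parameters.} For $r=0$, a periodic ray lands either on the parabolic cycle or at a repelling point. Landing at a given point of the parabolic cycle is an open condition in $t$, since the tail of the ray lies in a repelling petal. Landing at a repelling point is open by Lemma~\ref{rays}(b). Hence there is an angle whose ray lands at the parabolic point of $P$ for all $|t|\le\pi/4$.

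This ray is fixed by $F$. A fundamental segment of it in the repelling petal moves continuously for $\lambda\in U$. Lift the segment by $\psi_\lambda$ and take all integer translates. We get a periodic curve $\Lambda_\lambda$ which depends continuously on $\lambda$. For $r=0$ it is disjoint from $\K$, so $\K^+$ lies above it and $\K^-$ lies below it. In particular $w(0)$ lies above $\Lambda_\lambda$. By continuity, so does $w(\lambda)$ wherever it is defined.

Let $\lambda\in\T\cap U$ with $r>0$. By (\ref{transit}), the point $-\sigma(\lambda)+ih(\lambda)$ is not on $\Lambda_\lambda$. Call $\lambda$ \emph{upper} or \emph{lower} according to the side on which this point lies. The side is constant on connected subsets of $\T\cap U\cap\{r>0\}$.

We claim that the parameters with $t=-\pi/4$ and small $r>0$ are lower. For them $\beta$ is attracting, so $0\in K(P)$. As $r\to0$, the function $\sigma$ takes all large values. By (\ref{transit}), the critical line at $(-\pi/4,0)$ is then contained in $K(P)$. Its height is negative, so it corresponds to a line in $\K^-$. The claim follows by continuity.

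\medskip
\noindent\emph{Step 3. Upper parameters near the arc.} Given a small $r''>0$, consider the function
$$N-\sigma(\lambda)+ih(\lambda)-w(\lambda)$$
on a rectangle $\{0\le t\le t',\ r'\le r\le r''\}$. By (\ref{signs}), its imaginary part has opposite signs on the sides $t=0$ and $t=t'$. For large $N$ its real part is positive on $r=r''$. If $r'$ is then small enough, its real part is negative on $r=r'$. So the function has a zero, by the Poincar\'e--Miranda theorem. At this zero the critical point is periodic, its orbit stays in $D$, and the parameter is upper.

We obtain a sequence of upper parameters $\lambda^j\in\T$, with $0\le t\le t'$ and $r\to0$, for which $K(P)$ is connected. At each of them $\beta$ is repelling, by Lemma~\ref{threshold}. Let $\varrho_j$ be the rotation number of $F$ on the rays landing at $\beta$, and let $q_j$ be its denominator.

We claim that $q_j>1$. Otherwise an $F$-invariant curve outside $K(P)$ lands at $\beta$. After straightening, Lindel\"of's theorem gives an external ray which lands at the corresponding point and whose angle $\theta\in\R/\mathbb Z$ satisfies $4\theta=\theta$. Then also $-2\theta=\theta$, so $P$ fixes $\beta$. This is false.

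Moreover $q_j\to\infty$. If not, along a subsequence one and the same periodic angle lands at $\beta$, and $\lambda^j$ converges to a parameter with $r=0$. At the limit this ray cannot land at a repelling point, by Lemma~\ref{rays}(b), because $\beta$ converges to the parabolic point. So it lands on the parabolic cycle and is fixed by $F$. This gives $q_j=1$, which we have excluded.

\medskip
\noindent\emph{Step 4. The barrier.} Let
$$O=\{|t|<\pi/4,\ 0<r<r_0,\ \Ss<1\},$$
and let $C_j$ be the component of $\T\cap O$ containing $\lambda^j$. The set $\T$ is a continuum which is not contained in the open set $O$. By the boundary bumping theorem, $\overline{C_j}$ meets $\partial O$.

On $\T\cap O$ the point $\beta$ is repelling, and its rotation number is locally constant by Lemma~\ref{rays}(a,b). So it equals $\varrho_j$ on $C_j$. By the Yoccoz inequality, $\rho(C_j)$ lies in the exponential image of a closed disk of radius $(k_n\log4)/q_j$ tangent to the imaginary axis at $2\pi i\varrho_j$. Recall that $n$ is fixed. This has two consequences.
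\begin{itemize}
\item Since $q_j>1$, this image does not contain $1$. But $\rho\to1$ as $r\to0$. So $\overline{C_j}$ does not meet $\{r=0\}$.
\item Since $q_j\to\infty$ and $\rho(\lambda^j)\to1$, we have $\rho\to1$ uniformly on $C_j$. But $\rho\ne1$ on $U\cap\{r>0\}$. So $\sup_{C_j}r\to0$.
\end{itemize}
For large $j$, these facts and Lemma~\ref{threshold}(b) show that $\overline{C_j}$ contains a point with $\Ss=1$. Add to $\overline{C_j}$ the segment given by Lemma~\ref{threshold}(c). We get a continuum $Y_j\subset\T\cap U\cap\{r>0\}$, with $\sup_{Y_j}r\to0$, which joins $\lambda^j$ to one of the sides $t=\pm\pi/4$. All its points are upper. By Step~2, it ends on the side $t=\pi/4$.

Finally, $\gamma_n$ converges to $(t_n,0)$ and $t'<t_n<\pi/4$. So a tail of $\gamma_n$, together with its landing point, crosses some rectangle $\{t'<t<\pi/4,\ 0\le r\le r_1\}$ from $r=r_1$ to $r=0$. For large $j$ the continuum $Y_j$ lies in $\{0<r<r_1\}$ and joins $\{t\le t'\}$ to $\{t=\pi/4\}$. It therefore meets $\gamma_n$. This is impossible, because $Y_j\subset\T$. Proposition~\ref{second} is proved, and with it Theorem~A. \qed

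\section{Spiral cycles: proof of Theorem~B}\label{proofB}

We first show that almost every Misiurewicz map has a spiral cycle, although its critical orbit need not land on it.

\begin{lemma}\label{spiral}
If $c$ is a Misiurewicz parameter and $c^3\neq-8$, then $f_c$ has a spiral cycle.
\end{lemma}

\begin{proof}
By a theorem of Eremenko and van Strien \cite{EvS}, if all repelling multipliers of a polynomial are real, then its Julia set lies in a circle or a line. The Julia set of $f_c$ is a dendrite which contains $0$ and is symmetric under $z\mapsto-z$. If it lay in a circle or a line, it would be a segment with midpoint $0$. Its endpoints would be $\pm c$, and both would map to $-c$. This gives $\bar c^2=-2c$, that is, $c^3=-8$.

So $f_c^2$ has a repelling periodic point $a$ with non-real multiplier $\mu$. Its period under $f_c$ is even, since cycles of odd period have real multipliers. Its cycle therefore has at least two preimages outside itself, and at most one of them is on the critical orbit. Hence $a$ has a homoclinic orbit under $f_c^2$ which avoids the critical points. Closing this orbit after $j$ further turns near $a$ gives periodic points with multipliers $(B+o(1))\mu^j$ as $j\to\infty$, for some $B\ne0$. Infinitely many of these multipliers are not real.

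A periodic point at which three or more rays land is a vertex of the Hubbard tree of $f_c^2$ (see \cite{DH1}), so there are only finitely many such points. We may thus choose a periodic point with a non-real multiplier at which at most two rays land. The square of its return map fixes these rays. The square of a non-real number is not positive, so the cycle is spiral.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By a diagonal argument, the set of parameters satisfying the conclusion of Theorem~A is closed. Let $c_*$ be a Misiurewicz parameter, and let $a$ be a repelling periodic point of $f_{c_*}$ outside the critical orbit. Choose a small $b\neq0$ such that $\Psi_{c_*}(b)$ is an iterated preimage of $a$. Its orbit avoids $0$, so it has a continuation $b(c)$. Lemma~\ref{transv} gives Misiurewicz parameters $c_n\to c_*$, different from $c_*$, whose critical orbits land on the continuation of $a$.

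In particular, the three solutions of $c^3=-8$ are limits of other Misiurewicz parameters, and we may assume that $c_*^3\ne-8$. By Lemma~\ref{spiral}, $f_{c_*}$ has a spiral cycle. If the critical orbit lands on it, Theorem~A applies to $c_*$. Otherwise take $a$ on this cycle. Being spiral is an open condition, by Lemma~\ref{rays}(b). So Theorem~A applies to $c_n$ for all large $n$, and its conclusion passes to the limit $c_*$.
\end{proof}

\end{document}
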